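\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A dimension-free Bernstein theorem]{On a dimension-free Bernstein theorem for the special Lagrangian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an entire solution of the special Lagrangian equation is a quadratic polynomial if $|u|\le\frac12\langle Ax,x\rangle+o(|x|^2)$ with $A\geq0$ and $\tr A\le 1/20$. The result holds in every dimension and for every phase, with no assumption on the derivatives of $u$. We also construct periodic entire solutions which show that the critical constant for quadratic growth in $\R^n$ has the exact order $1/n$.
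\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the rigidity of smooth entire solutions of the special Lagrangian equation
\begin{equation}\label{eq}
F(D^2u):=\sum_{i=1}^n\arctan\lambda_i(D^2u)=\Theta,\qquad x\in\R^n,
\end{equation}
where $n\ge2$, the $\lambda_i$ are the eigenvalues of the Hessian, and the phase $\Theta$ is a constant. By Harvey and Lawson \cite{HL}, the gradient graph
$$L=\{x+iDu(x):x\in\R^n\}\subset\C^n$$
of a solution is a volume minimizing Lagrangian submanifold. Brendle and Warren \cite{BW} constructed such graphs between uniformly convex bounded domains, and Wang, Huang and Bao \cite{WHB} extended the construction to slowly varying phases. On the whole space the basic question is the Bernstein problem: when must $L$ be a plane?

If $|\Theta|>\frac{(n-2)\pi}{2}$, then $L$ is always a plane, by Fu \cite{Fu} for $n=2$ and by Yuan \cite{Y2} in general. If $|\Theta|=\frac{(n-2)\pi}{2}$, the same holds for solutions of quadratic growth; see Wang and Yuan \cite{WY}.

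If $|\Theta|<\frac{(n-2)\pi}{2}$, the level sets of $F$ are not convex, and most rigidity theorems restrict the Hessian. Convex solutions were treated by Jost and Xin \cite{JX} under a slope bound and by Yuan \cite{Y1} without one. Weaker conditions on the eigenvalues are due to Warren and Yuan \cite{WaY}, Ding \cite{Di}, and Ogden and Yuan \cite{OY}.

Less is known when only the size of $u$ is restricted. Savin's small perturbation theorem \cite{Sa} gives rigidity if $u$ stays within $\delta(1+|x|^2)$ of a quadratic solution, where $\delta$ is an unspecified small constant depending on the dimension. Some smallness is necessary. Indeed, Fan, Li and Wang \cite{FLW} found non-quadratic entire solutions of quadratic growth for every $|\Theta|<\frac{(n-2)\pi}{2}$, the simplest being
\begin{equation}\label{helicoid}
u=\tfrac12\re\big((x_1+ix_2)^2e^{2ix_3}\big),\qquad n=3,\quad\Theta=0.
\end{equation}
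For $n=3$, Li and Wei \cite{LW} determined the exact height below which an interior Lipschitz estimate holds. In higher dimensions a Lipschitz estimate does not by itself lead to rigidity, since Bhattacharya, Orriols and Skorobogatova \cite{BOS} constructed a non-flat special Lagrangian cone which is a Lipschitz graph over $\R^5$.

Our main result says that the right measure of smallness is a trace, and that the threshold for this trace depends on neither the dimension nor the phase.

\begin{theorem}\label{main}
Let $u\in C^\infty(\R^n)$ solve \eqref{eq}. Suppose that there are symmetric matrices $Q$ and $A\ge0$ such that
\begin{equation}\label{pinch}
\big|u(x)-\tfrac12\langle Qx,x\rangle\big|\le\tfrac12\langle Ax,x\rangle+o(|x|^2)\qquad\text{as }|x|\to\infty,
\end{equation}
and
$$(1+\|Q\|)^{1/2}\,\tr A\le\frac1{20}.$$
Then $u$ is a quadratic polynomial.
\end{theorem}

Here $\|Q\|$ is the operator norm, and $\frac12\langle Qx,x\rangle$ need not be a solution. Geometrically, the hypothesis forces the density of $L$ at infinity to be at most $19/18$, and no non-flat minimal Lagrangian cone has such a small density.

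The next theorem shows that the trace cannot be replaced by any Schatten norm with exponent $p>1$. We write $x=(x',x_n)$.

\begin{theorem}\label{example}
For each $n\ge4$, equation \eqref{eq} with $\Theta=0$ has a non-quadratic solution $u\in C^\infty(\R^n)$ which is radial in $x'$, is $2\pi$-periodic in $x_n$, and satisfies
$$|u(x)|\le\frac12\tan\Big(\frac{\pi}{2(n-1)}\Big)|x'|^2+C.$$
\end{theorem}

Theorems \ref{main} and \ref{example}, together with \eqref{helicoid}, give

\begin{corollary}\label{order}
For $n\ge3$, let $a_n$ be the supremum of the numbers $a$ such that every smooth entire solution of \eqref{eq} with $|u|\le\frac a2|x|^2+o(|x|^2)$ is quadratic. Then
$$\frac1{20n}\le a_n\le\tan\frac{\pi}{2(n-1)}.$$
\end{corollary}

\begin{remark}
We do not determine the best absolute constant in Theorem \ref{main}. It lies between $1/20$ and $\pi/2$. Nor do we know whether the factor $(1+\|Q\|)^{1/2}$ can be removed. The upper bound in Corollary \ref{order} is the number proposed in \cite{LW} as a height threshold for Lipschitz estimates at phase zero.
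\end{remark}

The main step is an upper bound for the density at infinity. The integral over $L$ of a holomorphic Gaussian times $dz_1\wedge\dots\wedge dz_n$ is a deformation invariant, as in the approximation theorem of Baouendi and Treves \cite{BT}. On a special Lagrangian cone, the argument of the integrand is controlled by the potential, and all its moments are bounded in terms of $\tr A$. This lets us compare the holomorphic Gaussian integral with the real one, which is the density.

The paper has the following plan. Section 2 states a quantitative version of Theorem \ref{main} and shows that it implies Theorem \ref{main}. We establish the gradient estimate in Section 3 and the area estimate in Section 4, and we prove the quantitative theorem in Section 5. Section 6 contains the proof of Theorem \ref{example}.

Points of $\C^n$ are written $z=x+iy$, and $J$ is multiplication by $i$. The symbol $\langle\cdot,\cdot\rangle$ is the real inner product, while $z\cdot w=\sum z_jw_j$ is complex bilinear. For a symmetric matrix $X$ we abbreviate $X[\xi]=\langle X\xi,\xi\rangle$. We refer to \cite{Si} for the theory of varifolds.

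\section{A generalization of Theorem \ref{main}}

Put
$$v(x)=u(x)-\tfrac12Q[x],\qquad h(x)=A[x],\qquad\epsilon=\tr A .$$
Since $96/20^2<1/4$, after adding a small multiple of the identity to $A$, the hypotheses of Theorem \ref{main} give
\begin{equation}\label{hyp}
A>0,\qquad |v|\le\tfrac12h+C_0\ \text{ on }\R^n,\qquad 96(1+\|Q\|)\epsilon^2\le\tfrac14
\end{equation}
for some $C_0>0$. We shall prove

\begin{theorem}\label{density}
Let $u$ be a smooth solution of \eqref{eq} satisfying \eqref{hyp}. Then
$$\D:=\lim_{R\to\infty}\frac{\operatorname{Vol}(L\cap\{|z|<R\})}{\omega_nR^n}$$
is finite, where $\omega_n$ is the volume of the unit $n$-ball, and
\begin{equation}\label{densbound}
\frac1\D\ge1-\frac38\,\frac{(2\epsilon+96\|Q\|\epsilon^2)^2}{(1-96\epsilon^2)^{5/2}}>\frac{18}{19}.
\end{equation}
\end{theorem}

To pass from this to rigidity, we recall the Gaussian form of the monotonicity formula; compare \cite{Hu}. Let $\mu$ be the weight of a stationary integral $k$-varifold with $\mu(\{|z|<r\})\le Cr^k$ for all $r>0$. The kernel
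$$\gamma_t(z)=(\pi t)^{-k/2}e^{-|z|^2/t}$$
satisfies, on every $k$-plane $T$,
\begin{equation}\label{heat}
\partial_t\gamma_t=\tfrac14\dv_TD\gamma_t+t^{-2}|z^\perp|^2\gamma_t .
\end{equation}
Hence $t\mapsto\int f(z)\gamma_t(z-a)\,d\mu$ is nondecreasing for every point $a$ and every convex $f\ge0$ of at most linear growth. Write $\D$ for the density of $\mu$ at infinity. Letting $t\to0$ and $t\to\infty$, we obtain
\begin{equation}\label{mv}
f(a)\le\int f(z)\gamma_t(z-a)\,d\mu\quad(a\in\spt\mu),\qquad
\int\gamma_t(z-a)\,d\mu\le\D\quad(\text{all }a).
\end{equation}
If $\mu$ is a cone, then $z^\perp=0$ almost everywhere and $\int\gamma_t\,d\mu=\D$.

The proof of the following gap lemma counts harmonic functions of linear growth, in the manner of Cheng, Li and Yau \cite{CLY} and of Li \cite{Li}.

\begin{lemma}\label{gap}
Let $\mu\neq0$ be a stationary integral $k$-dimensional cone in $\C^k$ whose tangent planes are Lagrangian. If $\D^2<9/8$, then $\mu$ is a plane of multiplicity one.
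\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$ the cone is a balanced union of $2\D<3$ rays, so it is a line. Let $k\ge2$.

Suppose first that $\spt\mu$ lies in a real hyperplane $\xi^\perp$. The tangent planes are Lagrangian and orthogonal to $\xi$, so they contain $J\xi$. Testing stationarity with the fields $\varphi J\xi$ shows that $\mu$ is invariant under translations along $J\xi$. Thus $\mu$ is the product of a line and a cone of the same kind in $\C^{k-1}$ with the same density, and the induction hypothesis applies.

Suppose now that $\spt\mu$ lies in no hyperplane through the origin. The real linear functions then span a $2k$-dimensional subspace of $L^2(\gamma_1\mu)$. It is orthogonal to the constants, as one sees by testing stationarity with $\gamma_1\xi$. Take an orthonormal system consisting of $f_0=\D^{-1/2}$ and linear functions $f_1,\dots,f_{2k}$. If $f$ is a unit vector in their span and $a\in\spt\mu$, then \eqref{mv} and the Cauchy--Schwarz inequality give
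$$f(a)^2\le\Big(\int|f|\,\gamma_1(z-a)\,d\mu\Big)^2\le\int\frac{\gamma_1(z-a)^2}{\gamma_1(z)}\,d\mu
=e^{2|a|^2}\int\gamma_1(z-2a)\,d\mu\le\D e^{2|a|^2}.$$
Maximizing over $f$, we get $\sum_{j=0}^{2k}f_j(a)^2\le\D e^{2|a|^2}$. We integrate this against $\gamma_\tau(a)\,d\mu(a)$ with $\tau<1/2$. By homogeneity,
$$1+2k\tau\le\D^2(1-2\tau)^{-k/2}.$$
The choice $\tau=1/(4k)$ yields $\D^2\ge\frac32(1-\frac1{2k})^{k/2}\ge\frac32\cdot\frac34$, a contradiction.
\end{proof}

Theorem \ref{main} follows from Theorem \ref{density} and Lemma \ref{gap}. Indeed, since $\D<\infty$, there are $R_j\to\infty$ such that $R_j^{-1}L$ converges to a stationary integral cone of density $\D$. Its tangent planes are Lagrangian, because this is a closed condition. As $(19/18)^2<9/8$, Lemma \ref{gap} gives $\D=1$. By the monotonicity formula $L$ is a plane, so $u$ is quadratic.

In the next three sections we assume \eqref{hyp} and prove Theorem \ref{density}.

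\section{The gradient estimate}

We use a two-point maximum principle, as Li and Wei \cite{LW} did in dimension three. Their three-dimensional identities are replaced by the following lemma, which does not involve $n$. We use the norm
$$\|\xi\|_Q=|(I+iQ)\xi|=\big((I+Q^2)[\xi]\big)^{1/2}\ge|\xi|,\qquad\xi\in\R^n.$$

\begin{lemma}\label{jump}
Let $X,Y$ be symmetric matrices, $\kappa>0$, and $\|e\|_Q=1$. Suppose that
\begin{equation}\label{second}
(X-Q)[\xi+te]-(Y-Q)[\xi]\le-\kappa t^2\qquad\text{for all }\xi\in\R^n,\ t\in\R.
\end{equation}
Then $F(Y)\ge F(X)+2\arctan(2\kappa)$.
\end{lemma}

\begin{proof}
Put $w=(X-Q)e$ and $\nu=-w\cdot e-\kappa$. Then \eqref{second} reads
$$(Y-X)[\xi]\ge2t\,w\cdot\xi-\nu t^2 .$$
Taking $\xi=0$ gives $\nu\ge0$. If $\nu=0$, this inequality forces $w=0$, contrary to $w\cdot e=-\kappa$. So $\nu>0$, $w\neq0$, and maximizing in $t$ gives $Y\ge X+\nu^{-1}w\otimes w$.

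Let $P=(I+iX)^{-1}$. For $s>0$ we have
$$\det\big(I+i(X+s\,w\otimes w)\big)=(1+is\,w\cdot Pw)\det(I+iX),$$
and the first factor has imaginary part $s(I+X^2)^{-1}[w]>0$. Since $F$ is monotone and is a continuous argument of the determinant,
\begin{equation}\label{arg}
F(Y)-F(X)\ge\arg(\nu+i\,w\cdot Pw)\in(0,\pi).
\end{equation}

Set $\zeta=(I+iQ)e$, so that $|\zeta|=1$. From $iw=(I+iX)e-\zeta$ we compute
$$-w\cdot Pw=i\,w\cdot e-e\cdot\zeta+\zeta\cdot P\zeta .$$
Moreover $2e=\zeta+\bar\zeta$ and $2P=I+S$, where $S=(I-iX)(I+iX)^{-1}$ is unitary. Therefore
$$\nu+i\,w\cdot Pw=-\kappa+i(e\cdot\zeta-\zeta\cdot P\zeta)=-\kappa+\tfrac i2(1-\zeta\cdot S\zeta).$$
This point lies in the closed disc of radius $\frac12$ centered at $-\kappa+\frac i2$. Every point of that disc has argument at least $\pi-2\arctan\frac1{2\kappa}=2\arctan(2\kappa)$. The lemma follows from \eqref{arg}.
\end{proof}

\begin{lemma}\label{grad}
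On $\R^n$ we have
\begin{equation}\label{gradest}
(I+Q^2)^{-1}[Dv]\le48\epsilon h+32\epsilon C_0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x_0$. Let $\kappa=4\epsilon$, define $d>0$ by $\epsilon d^2=3h(x_0)+2C_0$, and put $\omega(s)=\kappa(ds-s^2/2)$. On the set $\{\|x-\hat x\|_Q\le d\}$ consider
$$Z(x,\hat x)=v(x)-v(\hat x)-\omega(\|x-\hat x\|_Q)-4h(x-x_0).$$
We claim that $Z\le0$.

Write $a^2=h(x_0)$, $b^2=h(x-x_0)$ and $c^2=h(x-\hat x)\le\epsilon d^2$, with $a,b,c\geq0$. By \eqref{hyp},
$$v(x)-v(\hat x)\le\tfrac12(a+b)^2+\tfrac12(a+b+c)^2+2C_0\le3a^2+3b^2+c^2+2C_0 .$$
Consequently
$$Z\le2\epsilon d^2-\omega(\|x-\hat x\|_Q)-h(x-x_0).$$
Since $\omega(d)=2\epsilon d^2$ and $A>0$, we have $Z\le0$ when $\|x-\hat x\|_Q=d$ and when $|x|$ is large. Also $Z\le0$ when $x=\hat x$.

If the claim fails, $Z$ therefore has a positive maximum at a pair with $0<\|x-\hat x\|_Q<d$. Let $e=(x-\hat x)/\|x-\hat x\|_Q$. Along the line
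$$s\mapsto\big(x+s(\xi+te),\ \hat x+s\xi\big)$$
the distance between the two points is $\|x-\hat x\|_Q+st$ for small $s$. The second derivative test gives \eqref{second} with
$$X=D^2u(x)-8A,\qquad Y=D^2u(\hat x).$$
The derivative of $F$ at $X$ is $(I+X^2)^{-1}\le I$, and the same bound holds at every matrix, so $F(X)\ge\Theta-8\epsilon$. Lemma \ref{jump} now gives
$$\Theta=F(Y)\ge\Theta-8\epsilon+2\arctan(8\epsilon).$$
This is false because $0<8\epsilon<1$, and the claim is proved.

Taking $x=x_0$, we find $v(x_0)-v(\hat x)\le\kappa d\|x_0-\hat x\|_Q$ for $\hat x$ near $x_0$. Hence $(I+Q^2)^{-1}[Dv(x_0)]\le\kappa^2d^2$, which is \eqref{gradest}.
\end{proof}

\section{The area estimate}

The constants in this section may depend on the dimension. They serve only to justify limits and do not enter \eqref{densbound}. By \eqref{eq}, the volume element of $L$ is
\begin{equation}\label{V}
V=\sqrt{\det(I+(D^2u)^2)}=e^{-i\Theta}\det(I+iD^2u).
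\end{equation}
Thus $V$ is a linear combination of minors of $D^2u$. By the Cauchy--Binet formula, every minor of $D^2u$ is bounded by $V$.

\begin{lemma}\label{area}
If $u$ is a smooth solution of $F(D^2u)=\Theta$ in $B_2\subset\R^n$ with $|u|+|Du|\le K$, then $\int_{B_1}V\le C(n,K)$.
\end{lemma}

\begin{proof}
Put $\mathcal V(s)=\int_{B_s}V$ for $1\le s\le3/2$. We claim that for $0\le k\le n$ there is $N_k$ such that
\begin{equation}\label{minor}
\Big|\int\varphi M\Big|\le C(n,K)\|\varphi\|_{C^{2k}}\big(\delta\,\mathcal V(s)+\delta^{-N_k}\big)
\end{equation}
for every minor $M$ of $D^2u$ of order $k$, every $\varphi\in C_c^\infty(B_s)$, and every $0<\delta<1/2$.

This is clear for $k=0$, where $M=1$. For $k\ge1$, expand $kM=\sum M^{ij}u_{ij}$ in its cofactors, which are minors of order $k-1$ up to sign. By the Piola identity and the symmetry of $D^2u$, the cofactors are divergence free in each index. Two integrations by parts give
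$$k\int\varphi M=\sum_{i,j}\int(u-u^\delta)\varphi_{ij}M^{ij}+\sum_{i,j}\int u^\delta\varphi_{ij}M^{ij},$$
where $u^\delta$ is the mollification of $u$ at scale $\delta$. The first sum is bounded by $C\delta\|\varphi\|_{C^2}\mathcal V(s)$. For the second, note that
$$\|u^\delta\varphi_{ij}\|_{C^{2k-2}}\le C\delta^{2-2k}\|\varphi\|_{C^{2k}},$$
and apply \eqref{minor} for the order $k-1$ with $\delta^{2k-1}$ in place of $\delta$. This proves the claim.

For $1\le r<s\le3/2$, let $\varphi$ be a standard cutoff between $B_r$ and $B_s$, and let $\delta$ be a small multiple of $(s-r)^{2n}$. Then \eqref{V} and \eqref{minor} give
$$\mathcal V(r)\le\tfrac12\mathcal V(s)+C(s-r)^{-N}$$
with $N=N(n)$. The usual iteration \cite[Chapter V, Lemma 3.1]{Gi} bounds $\mathcal V(1)$.
\end{proof}

For $R\ge1$, the function $u_R(x)=R^{-2}u(Rx)$ has gradient graph $L_R=R^{-1}L$. It satisfies \eqref{hyp} and \eqref{gradest} with $C_0R^{-2}$ in place of $C_0$. So Lemma \ref{area} applies uniformly in $R$, and
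\begin{equation}\label{growth}
\int_{B_R}V\le CR^n\qquad(R\ge1).
\end{equation}
By monotonicity, $\D$ exists and is finite. We fix $R_j\to\infty$ such that $L_{R_j}$ converges to a stationary integral cone $\mu$, whose density is $\D$.

Introduce the real linear functions on $\C^n$
$$p=y-Qx,\qquad\tilde y=(I+Q^2)^{-1/2}p .$$
On $L$ we have $p=Dv(x)$. We regard $h=A[x]$ as a function on $\C^n$ as well.

\begin{lemma}\label{cone}
On $\spt\mu$ we have $|\tilde y|^2\le48\epsilon h$ and $|x\cdot p|\le h$.
\end{lemma}

\begin{proof}
The first inequality is the limit of \eqref{gradest}. For the second we use the function
$$\beta=x\cdot y-2u=x\cdot p-2v$$
on $L$; compare Neves \cite{Ne}. Its differential is $x\cdot dy-y\cdot dx$, so $\nabla\beta=(Jz)^T$ and $|\nabla\beta|=|z^\perp|$. Since $L$ is minimal and $\dv_L(Jz)=0$, the function $\beta$ is harmonic. Set
$$\D(t)=\int_L\gamma_t,\qquad B(t)=\int_L\beta^2\gamma_t .$$
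By \eqref{heat} and \eqref{growth},
$$\D'(t)=t^{-2}\int_L|z^\perp|^2\gamma_t,\qquad
B'(t)=\tfrac12t^2\D'(t)+t^{-2}\int_L\beta^2|z^\perp|^2\gamma_t .$$
As $|\beta|\le C(1+|z|^2)$, we have $\beta^2\gamma_t\le Ct^2\gamma_{2t}$ for $t\ge1$. Hence
$$B'(t)\le Ct^2\big(\D'(t)+\D'(2t)\big).$$
The function $\D'(t)\geq0$ is integrable on $[1,\infty)$, so $B(t)=o(t^2)$.

On $L$ we have $(|x\cdot p|-h)_+\le|\beta|+2C_0$ by \eqref{hyp}. After rescaling,
$$\int_{L_R}(|x\cdot p|-h)_+^2\,\gamma_1\le2R^{-4}\big(B(R^2)+4C_0^2\D\big)\longrightarrow0 .$$
The integrand is a fixed continuous function, so it vanishes on $\spt\mu$.
\end{proof}

\section{Proof of Theorem \ref{density}}

Consider the unitary change of coordinates $\tilde z=(I-iQ)(I+Q^2)^{-1/2}z$. A direct calculation gives
$$\tilde z=(I+Q^2)^{1/2}x+Q\tilde y+i\tilde y .$$
Therefore the holomorphic quadratic form $\Psi(z)=\tilde z\cdot\tilde z$ satisfies
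\begin{equation}\label{Psi}
\re\Psi=|z|^2-2|\tilde y|^2,\qquad\im\Psi=2\,x\cdot p+2Q[\tilde y].
\end{equation}
We need two lemmas.

\begin{lemma}\label{holo}
We have $\big|\int e^{-\Psi}\,d\mu\big|=\pi^{n/2}$.
\end{lemma}

\begin{proof}
The form $\alpha=e^{-\Psi}dz_1\wedge\dots\wedge dz_n$ is closed. Join the plane $\{y=Qx\}$ to $L$ by the homotopy
$$H(x,s)=x+i\big(Qx+sDv(x)\big),\qquad0\le s\le1 .$$
Since $96\epsilon h\le96\epsilon^2|x|^2\le\frac14|x|^2$, it follows from \eqref{gradest} and \eqref{Psi} that
\begin{equation}\label{decay}
\re\Psi(H)\ge\tfrac34|H|^2-C\ge\tfrac34|x|^2-C .
\end{equation}
The integral of $H^*\alpha$ over $\partial B_\rho\times[0,1]$ is thus bounded by $C\rho e^{-3\rho^2/4}\int_{\partial B_\rho}V$. By \eqref{growth}, this tends to zero along some sequence $\rho\to\infty$. Stokes' theorem and \eqref{V} give
$$e^{i\Theta}\int_Le^{-\Psi}\,d\!\operatorname{Vol}=\int_L\alpha=\det(I+iQ)\int_{\R^n}e^{-(I+Q^2)[x]}\,dx .$$
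The right side has modulus $\pi^{n/2}$.

The same argument applies to each $L_R$. The bounds \eqref{growth} and \eqref{decay} are uniform for $R\ge1$, so we may pass to the limit along $R_j$.
\end{proof}

\begin{lemma}\label{moments}
Let $\langle f\rangle=\D^{-1}\int f\gamma_1\,d\mu$. If $\lambda\geq0$ and $\lambda\epsilon<1$, then
$$\langle h^2e^{\lambda h}\rangle\le\tfrac34\epsilon^2(1-\lambda\epsilon)^{-5/2}.$$
\end{lemma}

\begin{proof}
On every plane $T$ we have $\dv_TDh\le2\epsilon$, and $|Dh|^2\le4\epsilon h$. Hence
$$\dv_TD(h^j)\le2j(2j-1)\epsilon h^{j-1}.$$
Test the stationarity of $\mu$ with $\gamma_1D(h^j)$. Since $z$ is tangent to the cone and $h^j$ is homogeneous of degree $2j$, we get
$$4j\langle h^j\rangle=\langle\dv_TD(h^j)\rangle\le2j(2j-1)\epsilon\langle h^{j-1}\rangle .$$
As $\langle1\rangle=1$, this gives $\langle h^j\rangle\le\frac12\cdot\frac32\cdots(j-\frac12)\,\epsilon^j$. Now expand the exponential and sum the binomial series.
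\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
By \eqref{Psi} and Lemma \ref{cone}, on $\spt\mu$ we have
$$|\im\Psi|\le\Lambda h,\qquad\Lambda=2+96\|Q\|\epsilon .$$
Using $e^a\cos b\ge1-\frac12b^2e^a$ for $a\ge0$, we obtain
$$\re e^{-\Psi}=e^{-|z|^2}e^{2|\tilde y|^2}\cos(\im\Psi)\ge e^{-|z|^2}\Big(1-\tfrac12\Lambda^2h^2e^{96\epsilon h}\Big).$$
Integrate with respect to $\pi^{-n/2}\mu$. Lemmas \ref{holo} and \ref{moments} give
$$1\ge\D\Big(1-\tfrac38(\Lambda\epsilon)^2(1-96\epsilon^2)^{-5/2}\Big),$$
which is the first inequality in \eqref{densbound}. Finally, by \eqref{hyp},
$$\Lambda\epsilon\le2\epsilon+\tfrac14-96\epsilon^2\le\tfrac{25}{96},\qquad1-96\epsilon^2\ge\tfrac34,$$
and $\frac38\big(\frac{25}{96}\big)^2\big(\frac43\big)^{5/2}<0.0523<\frac1{19}$.
\end{proof}

\section{Proof of Theorem \ref{example}}

Let $m=n-1\ge3$ and write $t=x_n$. We use rotational symmetry to reduce \eqref{eq} to a scalar equation in two variables. For $m=2$ this reduction is a form of the one introduced by Joyce \cite{Jo}.

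Let $G$ be the odd function with
$$G'(\sigma)=(1+\sigma^2)^{\frac1m-1}.$$
Then $G_\infty:=G(+\infty)$ is finite, whereas
\begin{equation}\label{diverge}
\int_0^{G_\infty}G^{-1}(q)\,dq=\int_0^\infty\sigma G'(\sigma)\,d\sigma=\infty .
\end{equation}

\begin{lemma}\label{sigma}
There is a smooth solution $\sigma(\eta,t)$ of
\begin{equation}\label{reduced}
\Delta_\eta\sigma+\big(G(\sigma)\big)_{tt}=0,\qquad(\eta,t)\in\R^{m+2}\times\R,
\end{equation}
which depends only on $\rho=|\eta|$ and $t$, is odd and $2\pi$-periodic in $t$, and satisfies $\sigma\sigma_\rho\ge0$ and $\sigma(0,\cdot)\not\equiv0$.
\end{lemma}

\begin{proof}
For $R>0$ and $0\le\lambda<G_\infty$, we first solve \eqref{reduced} on $B_R\times(\R/2\pi\mathbb Z)$ with boundary values $g(t)=G^{-1}(\lambda\sin t)$. The equation is in divergence form and is uniformly elliptic for bounded $\sigma$, and the maximum principle gives $|\sigma|\le\max g$. So a smooth solution exists, by the De Giorgi--Nash--Moser and Schauder estimates and the Leray--Schauder theorem.

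Since there is no lower order term, the comparison principle holds \cite[Theorem 10.7]{GT}. Hence the solution is unique. It follows that $\sigma$ is radial in $\eta$, is odd about $t=0$ and $t=\pi$, and depends continuously on $\lambda$.

From now on let $0\le t\le\pi$, and put $q=G(\sigma)$. On this strip $0$ is a solution and $g(t)$ is a supersolution. Therefore
\begin{equation}\label{barrier}
0\le\sigma\le g,\qquad q\le G_\infty\sin t .
\end{equation}
For $0<a<R$, compare $\sigma$ with its reflection across $\{\eta_1=a\}$ on the domain $(B_R\cap\{\eta_1>a\})\times(0,\pi)$. By \eqref{barrier}, $\sigma$ is at least its reflection on the boundary, and hence inside. Thus $\sigma_\rho\ge0$.

Next we normalize. The function $E(\rho)=\int_0^\pi\sigma\sin t\,dt$ satisfies
$$\Delta_\eta E=\int_0^\pi q\sin t\,dt\le2G_\infty ,$$
and so
\begin{equation}\label{E}
E(\rho)\le E(0)+\frac{G_\infty}{m+2}\rho^2 .
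\end{equation}
For $\lambda=0$ we have $E\equiv0$. As $\lambda\to G_\infty$, \eqref{diverge} gives $E(R)\to\infty$, and then $E(0)\to\infty$ by \eqref{E}. We may therefore choose $\lambda=\lambda(R)$ so that $E(0)=1$.

It remains to bound $\sigma$ locally, independently of $R$. Fix $\rho_0>0$ and let $R>2\rho_0$. The constants below depend only on $m$ and $\rho_0$. Using \eqref{E} where $\sin t\ge\frac12$, and \eqref{barrier} elsewhere, we get
\begin{equation}\label{L1}
\int_0^\pi\sigma(\rho,t)\,dt\le C\qquad(\rho\le2\rho_0).
\end{equation}
Let $\varphi\ge0$ be a smooth function of integral one supported in $\{\rho_0<|\eta|<2\rho_0\}$, and set $\bar q(t)=\int\varphi q\,d\eta$. Then
$$\bar q''=-\int\sigma\Delta\varphi\,d\eta,\qquad\bar q(0)=\bar q(\pi)=0 .$$
So $|\bar q'|\le C_1$ by \eqref{L1}. Let $q_*=\bar q(t_0)$ be the maximum of $\bar q$; note that $t_0\ge q_*/C_1$. Since $q_\rho\ge0$, we have $q\le q_*$ for $\rho\le\rho_0$, and
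$$q(2\rho_0,t)\ge\bar q(t)\ge q_*-C_1|t-t_0|.$$
Inserting this in \eqref{L1} gives $\int_0^{q_*}G^{-1}\le CC_1$. By \eqref{diverge}, $q_*$ stays away from $G_\infty$, which bounds $\sigma$ for $\rho\le\rho_0$.

Interior estimates now give a subsequence converging smoothly on compact sets as $R\to\infty$. The limit has $E(0)=1$ and all the other stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $\sigma(\rho,t)$ be given by Lemma \ref{sigma}. In terms of $\rho$, equation \eqref{reduced} is
$$\sigma_{\rho\rho}+\frac{m+1}{\rho}\sigma_\rho+\big(G(\sigma)\big)_{tt}=0 .$$
This is the compatibility condition for the system
\begin{equation}\label{system}
s_\rho=\frac\rho m\big(G(\sigma)\big)_t,\qquad s_t=-\sigma-\frac\rho m\sigma_\rho .
\end{equation}
Hence \eqref{system} has a smooth solution $s$, even in $\rho$. Since $\sigma(0,\cdot)$ has mean zero, $s(0,\cdot)$ is periodic, and we normalize its mean to be zero.

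With $\rho=|X|$, consider the map
$$\R^m\times\R\ni(X,t)\longmapsto\big((1+i\sigma)^{1/m}X,\ t+is\big)\in\C^{m}\times\C .$$
Put $\zeta=\rho(1+i\sigma)^{1/m}$. The map is Lagrangian if and only if
$$\im(\bar\zeta_\rho\zeta_t)=s_\rho ,$$
which is the first equation in \eqref{system}. It pulls back $\im(dz_1\wedge\dots\wedge dz_n)$ to zero if and only if
$$\im\big(d(\zeta^m)\wedge d(t+is)\big)=0 .$$
As $\zeta^m=\rho^m(1+i\sigma)$, this is the second equation in \eqref{system}.

We check that the image is an entire graph. Let $f(\sigma)=\re(1+i\sigma)^{1/m}$ and $\chi=\arctan\sigma$. Then $f(0)=1$ and
$$f'(\sigma)=\frac1m(1+\sigma^2)^{\frac{1-m}{2m}}\sin\frac{(m-1)\chi}{m}$$
has the sign of $\sigma$. Since $\sigma\sigma_\rho\ge0$, we obtain $(\rho f(\sigma))_\rho\ge f(\sigma)\ge1$. Thus the real part $(X,t)\mapsto(f(\sigma)X,t)$ of our map is a diffeomorphism of $\R^n$. The image is therefore the gradient graph of a smooth function $u(r,t)$, $r=|x'|$, and $F(D^2u)$ is a constant multiple of $\pi$.

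By construction,
$$\frac{u_r}r=\tan\frac\chi m,\qquad u_t(0,t)=s(0,t),\qquad u_{tt}(0,t)=-\sigma(0,t).$$
Since $\sigma(0,0)=0$, we have $D^2u(0)=0$, so the phase is zero. The function $u(0,t)$ is periodic and nonconstant, so $u$ is not quadratic. Finally $\chi$ is periodic in $t$ and $|\chi|<\pi/2$. Integrating in $r$, we conclude that $u$ is periodic in $t$ and
$$|u(r,t)-u(0,t)|\le\frac{r^2}2\tan\frac\pi{2m}.$$
This proves the theorem.
\end{proof}

\end{document}
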